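\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ell}{\mathscr{L}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\gloc}{\gamma^{\mathrm{loc}}}

\title{Multiple points of morphisms to projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many points a morphism from an $n$-dimensional complex projective variety to $\P^s$ must identify. Görlach proved that a morphism given by sections of a strict power of a line bundle is not injective if $s<2n$. We show, for every $m\geq 1$, that it identifies $m+1$ distinct points if $s<n+\lfloor n/m\rfloor$, and that these points can be found arbitrarily close to each other. The proof also gives a homotopy theorem for finite morphisms of any codimension. It contains both the Barth--Larsen theorem on subvarieties and Lazarsfeld's theorem on branched coverings. Scrolls, general projections and pinched varieties provide cases of equality.
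\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dimension count suggests that a morphism from an $n$-dimensional projective variety to $\P^{n+c}$ should send some $m+1$ points to the same image as soon as $mc\leq n$. For a particular morphism this can fail, because the expected points may degenerate into a non-reduced scheme. For instance, $[x_0^k:x_0^{k-1}x_1:x_1^k]$ maps $\P^1$ injectively to $\P^2$ for every $k\geq1$. This leads to the following problem.

\begin{question}
Given a complex projective variety $X$ and $m\geq1$, what is the least $s$ for which some morphism $X\to\P^s$ has at most $m$ points in every fibre?
\end{question}

We denote this number by $\gamma_m(X)$. We write $\gamma_m(X,\Ell)$ if the morphism is required to be given by sections of a line bundle $\Ell$. If we only ask that every point of $X$ has a classical neighbourhood meeting each fibre in at most $m$ points, we obtain the possibly smaller numbers $\gloc_m(X)$ and $\gloc_m(X,\Ell)$.

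The number $\gamma_1$ is the \textbf{injection dimension} of Görlach \cite{Gor19}. Extending work of Dufresne and Jeffries \cite{DJ16} on Segre--Veronese varieties, he showed that $\gamma_1(X,\Ell^{\otimes k})\geq 2\dim X$ for $k\geq2$, see \cite[Theorem~1.2]{Gor19}. This guarantees one pair of identified points, no matter how far $s$ lies below $2\dim X$. Our main result treats the whole range of ambient dimensions, and Görlach's theorem is its case $m=1$.

\begin{thm}[Corollary~\ref{cor:main}]\label{thm:introMain}
Let $X$ be any complex projective variety of dimension $n$, with a line bundle $\Ell$. For all $k\geq 2$ and $m\geq1$,
\[\gamma_m(X,\Ell^{\otimes k})\ \geq\ \gloc_m(X,\Ell^{\otimes k})\ \geq\ n+\lfloor n/m\rfloor .\]
If $X$ is normal, connected and not simply connected, then $\gloc_m(X)\geq n+\lfloor n/m\rfloor$.
\end{thm}

Thus a morphism to $\P^{n+c}$ given by sections of a strict power has a fibre with more than $n/(c+1)$ distinct points. Corollary~\ref{cor:weil} extends the class group version \cite[Theorem~3.8]{Gor19} in the same way.

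Theorem~\ref{thm:introMain} comes from a statement about the fundamental group of the punctured cone over $X$. For local complete intersections, the argument also controls the higher homotopy groups.

\begin{thm}[Theorem~\ref{thm:barth}]\label{thm:introBarth}
Let $X$ be a connected projective local complete intersection of pure dimension $n$. Let $f\colon X\to\P^{n+c}$ have at most $m$ points in each fibre, or assume this only locally on $X$. Then $\pi_i(X)\to\pi_i(\P^{n+c})$ is bijective for
\[i\ \leq\ n+1-m(c+1)\]
and surjective in the next degree.
\end{thm}

The two extreme cases are classical. For embeddings, this is the theorem of Barth and Larsen \cite{Bar70,Lar73}, and the case $m=1$ in general is within reach of the connectedness theorems of \cite{FH79} and \cite[\S9]{FL81}. For $c=0$ and $X$ smooth, it is Lazarsfeld's theorem on branched coverings \cite{Laz80}, \cite[\S3]{Laz84}. Simple connectivity of normal coverings of small degree goes back to Gaffney and Lazarsfeld \cite{GL80}. The product $m(c+1)$ also occurs in work of Gaffney \cite{Gaf88} and Hansen \cite{Han86} on higher ramification, and Hansen deduces simple connectivity from a bound on the order of the singularities of $f$. Our hypothesis counts points only and allows fibres of arbitrary length.

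The following theorem collects what we prove about the sharpness of these bounds.

\begin{thm}[Section~\ref{sec:constructions} and Corollary~\ref{cor:upper}]\label{thm:introSharp}
Let $n,m\geq1$.
\begin{itemize}
\item[$\scriptstyle\blacktriangleright$] Some $\P^{n-1}$-bundle $X$ over an elliptic curve has $\gamma_m(X)=n+\lfloor n/m\rfloor$. The range in Theorem~\ref{thm:introBarth} cannot be enlarged for any $(m,c)\neq(1,0)$.
\item[$\scriptstyle\blacktriangleright$] If $\dim X=n$, $\Ell$ is ample and $k\gg0$, then $\gamma_m(X,\Ell^{\otimes k})\leq n+\lfloor n/m\rfloor+1$. If moreover $X$ is smooth and $m\leq7$, then $\gloc_m(X,\Ell^{\otimes k})=n+\lfloor n/m\rfloor$.
\item[$\scriptstyle\blacktriangleright$] There are irreducible $n$-folds with $\gamma_m(X,\Ell^{\otimes k})=n+\lfloor n/m\rfloor$ whenever $m$ divides $n$ and $k\geq2$, and also for $(n,m,k)=(3,2,2)$.
\end{itemize}
\end{thm}

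We do not know whether strict powers as in the last item exist for all $m\leq n$.

\section{Multiplicities and punctured cones}

This section fixes the terminology, records the upper bound given by general projections and prepares the topological tools.

\subsection{First observations}

Varieties are reduced and defined over $\C$, and they may be reducible. Topological terms refer to the classical topology. Throughout, $X$ is a projective variety of dimension $n\geq1$.

\begin{definition}
A morphism $f\colon X\to\P^s$ has \textbf{multiplicity at most $m$} if no fibre has more than $m$ points. It has \textbf{local multiplicity at most $m$} if $X$ is covered by open sets each of which meets every fibre in at most $m$ points. The least $s$ for which such a morphism exists is denoted by $\gamma_m(X)$, respectively $\gloc_m(X)$. Requiring $f^*\O(1)\cong\Ell$ defines $\gamma_m(X,\Ell)$ and $\gloc_m(X,\Ell)$, with value $\infty$ if there is no such morphism.
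\end{definition}

Since $X$ is compact, either condition forces $f$ to be finite. In particular $c:=s-n\geq0$.

A line bundle $\Ell$ is \textbf{$m$-very ample} if $H^0(X,\Ell)\to H^0(\xi,\Ell|_\xi)$ is surjective for every subscheme $\xi$ of length at most $m+1$. All sufficiently high powers of an ample line bundle have this property. The usual count for general projections reads as follows.

\begin{lemma}\label{lem:count}
Let $\Ell$ be $m$-very ample, let $s\geq n$, and let $T$ be a locally closed subset of the Hilbert scheme of $m+1$ points on $X$. General sections $f_0,\dots,f_s$ of $\Ell$ define a finite morphism $X\to\P^s$. The set of $\xi\in T$ for which $f_0|_\xi,\dots,f_s|_\xi$ span a space of dimension at most $1$ has dimension at most $\dim T-ms$, and it is empty if this number is negative.
\end{lemma}

\begin{proof}
The first claim holds because $\Ell$ is very ample and $s\geq n$. Matrices of size $(s+1)\times(m+1)$ and rank at most $1$ have codimension $ms$. Hence the pairs satisfying the condition have codimension $ms$ in $T\times H^0(X,\Ell)^{s+1}$. Now take a general fibre of the second projection.
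\end{proof}

\begin{cor}\label{cor:upper}
If $\Ell$ is $m$-very ample, then $\gamma_m(X,\Ell)\leq n+\lfloor n/m\rfloor+1$. If $n=mc$, then a general morphism to $\P^{n+c}$ given by sections of $\Ell$ has only finitely many fibres with more than $m$ points.
\end{cor}

\begin{proof}
Let $T$ consist of the reduced subschemes. Then $\dim T-ms=n-mc$.
\end{proof}

\subsection{Topological tools}\label{ssec:tools}

The \textbf{punctured cone} of a finite morphism $f\colon X\to\P^s$ is the principal $\C^*$-bundle
\[M:=\{(x,v)\in X\times(\C^{s+1}\setminus\{0\})\mid f(x)=[v]\}\]
over $X$. The second projection $F\colon M\to\C^{s+1}\setminus\{0\}$ is finite and $\C^*$-equivariant. The first projection maps $F^{-1}(v)$ bijectively onto $f^{-1}([v])$.

We use the Lefschetz theorem of Goresky and MacPherson in the following form. It does not require properness.

\begin{thm}[{\cite[II.1.2]{GM88}, see also \cite[\S9]{FL81}}]\label{thm:GM}
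Let $Y$ be a connected local complete intersection variety of pure dimension, and let $g\colon Y\to\P^N$ be a morphism with finite fibres. Let $P\subseteq\P^N$ be a linear subspace and $P_\varepsilon$ its open $\varepsilon$-neighbourhood in the Fubini--Study metric. For all sufficiently small $\varepsilon>0$, the pair $(Y,g^{-1}(P_\varepsilon))$ is $(\dim Y-\operatorname{codim}P)$-connected.
\end{thm}

To treat all homotopy groups at once, we work with the homology of a fibration. Let $E\to Y$ be a Hurewicz fibration over a quasi-projective variety. For $B\subseteq A\subseteq Y$, put
\[h_i(A,B):=H_i(E|_A,E|_B;\Z).\]
These groups have long exact sequences for triples, and they satisfy the following.
\begin{itemize}
\item[(H1)] If $(A,B)$ is $d$-connected, then $h_i(A,B)=0$ for $i\leq d$.
\item[(H2)] If $A_1,A_2$ are closed analytic subsets of an open subset of $Y$, then the map $h_*(A_1,A_1\cap A_2)\to h_*(A_1\cup A_2,A_2)$ is bijective. Consequently, the relative Mayer--Vietoris sequence is available for such sets.
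\end{itemize}
For (H1), homotopy lifting shows that $(E|_A,E|_B)$ is $d$-connected. For (H2), triangulate $A_1\cup A_2$ with $A_1$ and $A_2$ as subcomplexes \cite{Loj64}. An open regular neighbourhood $O$ of $A_2$ deformation retracts onto $A_2$, and $O\cap A_1$ deformation retracts onto $A_1\cap A_2$. The claim then follows from (H1) and ordinary excision.

\section{Obstructions to small fibres}

The proof of \cite[Theorem~3.6]{Gor19} exhibits the pairs of identified points as a linear section of the projectivized square of a cone. This device goes back to Deligne's proof of the connectedness theorem, see \cite[\S3]{FL81}. We apply it to the $(m+1)$-st power of the cone and to all its diagonals simultaneously. Connectedness alone no longer suffices. Instead, we follow a relative cycle formed by points moving in order along a loop, as in the theory of iterated integrals.

\subsection{Configurations along a loop}

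Let $I:=[0,1]$, and let $\Lambda M$ be the space of free loops in $M$. A map $\varphi\colon(I^j,\partial I^j)\to(M,p)$ gives a family of loops $\varphi(u,\cdot)$ indexed by $u\in I^{j-1}$. For $j\geq2$ this family is a $(j-1)$-sphere in $\Lambda M$, and we denote its class by
\[\langle\varphi\rangle\in H_{j-1}(\Lambda M;\Z).\]
For $j=1$, we let $\langle\varphi\rangle\in H_0(\Lambda M;\Z)$ be the class of $\varphi$ minus the class of the constant loop at $p$.

\begin{prop}\label{prop:key}
Let $f\colon X\to\P^{n+c}$ have local multiplicity at most $m$. Let $X^\circ\subseteq X$ be a connected Zariski open subset which is a local complete intersection of pure dimension $n$, and let $U\subseteq M$ be its preimage. If
\[1\leq j\leq n+1-m(c+1),\]
then every map $\varphi\colon(I^j,\partial I^j)\to(U,p)$ satisfies $\langle\varphi\rangle=0$ in $H_{j-1}(\Lambda M;\Z)$.
\end{prop}

\begin{proof}
Put $s:=n+c$, $r:=m+1$ and $d:=n-mc$. The hypothesis on $j$ becomes
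\begin{equation}\label{eq:range}
j+r-2\leq d.
\end{equation}
Let $h_*$ be the homology groups from Section~\ref{ssec:tools} for the fibration
\[E:=\{(y,\omega)\mid y\in M^r,\ \omega\colon I\to M \text{ a path from } y_1 \text{ to } y_2\}\longrightarrow M^r.\]
Consider the following closed subvarieties of $M^r$, all stable under the diagonal action of $\C^*$:
\[\Delta:=\bigcup_{a<b}\{y_a=y_b\},\qquad Z:=\{F(y_1)=\dots=F(y_r)\},\qquad K:=\Delta\cup Z.\]
Write $\Delta_U:=\Delta\cap U^r$. In the first two steps we prove that
\begin{equation}\label{eq:zero}
h_i(U^r,\Delta_U)\to h_i(M^r,K)\quad\text{is zero for } i\leq d.
\end{equation}

\emph{Step 1: The Lefschetz theorem on all diagonals.} Define
\[G\colon M^r\to\P^{r(s+1)-1},\qquad y\mapsto[F(y_1):\dots:F(y_r)].\]
Then $Z=G^{-1}(P)$ for the linear subspace $P:=\{[v:\dots:v]\}\cong\P^s$. Put $N:=G^{-1}(P_\varepsilon)$.

For a partition $\rho$ of $\{1,\dots,r\}$ into $t$ blocks, let $U_\rho\cong U^t$ be the set of $y\in U^r$ that are constant on each block. The quotient $U_\rho/\C^*$ is a $(\C^*)^{t-1}$-bundle over $(X^\circ)^t$. It is therefore a connected local complete intersection of pure dimension $t(n+1)-1$. The map $G$ induces a morphism with finite fibres from $U_\rho/\C^*$ to a linear subspace $P_\rho\cong\P^{t(s+1)-1}$. This subspace contains $P$ with codimension $(t-1)(s+1)$, and $P_\varepsilon\cap P_\rho$ is the $\varepsilon$-neighbourhood of $P$ in $P_\rho$. Since $c\geq0$, we have
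\[t(n+1)-1-(t-1)(s+1)=n-(t-1)c\geq d.\]
We apply Theorem~\ref{thm:GM} and pull back along the bundle $U_\rho\to U_\rho/\C^*$. For all small $\varepsilon$, this shows that each of the finitely many pairs $(U_\rho,U_\rho\cap N)$ is $d$-connected.

It follows that
\begin{equation}\label{eq:unions}
h_i(A,A\cap N)=0\quad\text{for } i\leq d \text{ and every union } A \text{ of sets } U_\rho .
\end{equation}
Indeed, for a single $U_\rho$ this is (H1). The sets $U_\rho$ are closed under intersection. So if $A_1$ is a union of $l$ of them, then so is $A_1\cap U_\rho$, and Mayer--Vietoris gives \eqref{eq:unions} by induction on $l$.

Now use \eqref{eq:unions} for $A=U^r$ and $A=\Delta_U$. By the exact sequences of triples, both maps in
\begin{equation}\label{eq:onto}
h_i(U^r\cap N,\Delta_U\cap N)\to h_i(U^r,\Delta_U\cap N)\to h_i(U^r,\Delta_U)
\end{equation}
are surjective for $i\leq d$.

\emph{Step 2: Shrinking the neighbourhood.} Triangulate $M^r/\C^*$ with $K/\C^*$ as a subcomplex, and let $O\subseteq M^r$ be the preimage of an open regular neighbourhood of $K/\C^*$. The inclusion $K\subseteq O$ is a homotopy equivalence, so $h_*(M^r,K)\cong h_*(M^r,O)$ by (H1).

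The open set $\Omega:=(\C^{s+1}\setminus\{0\})^r/\C^*$ of $\P^{r(s+1)-1}$ contains $P$. Since $F$ is finite, $G$ induces a finite morphism $M^r/\C^*\to\Omega$. Hence $G(M^r\setminus O)$ is closed in $\Omega$, and it misses the compact set $P$. For small $\varepsilon$ we thus have $N\subseteq O$. By \eqref{eq:onto}, every class in $h_i(U^r,\Delta_U)$ with $i\leq d$ is represented by a chain lying over $N$, so it vanishes in $h_i(M^r,O)$. This proves \eqref{eq:zero}.

\emph{Step 3: Merging the points one at a time.} Let $C$ be the closure of $Z\setminus\Delta$, which is a closed subvariety of $M^r$. For $1\leq t\leq r$, put
\[M_t:=\{y_t=y_{t+1}=\dots=y_r\},\qquad K_t:=M_t\cap\Big(C\cup\bigcup_{a<b\leq t}\{y_a=y_b\}\Big).\]
Then $(M_r,K_r)=(M^r,K)$. A point of $Z\setminus\Delta$ gives $m+1$ distinct points in one fibre of $f$. As $f$ has local multiplicity at most $m$, the set $Z\setminus\Delta$ does not accumulate at the small diagonal $M_1$. Therefore $K_1=\emptyset$, and
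\[h_*(M_1,K_1)=H_*(\Lambda M;\Z).\]
For $t\geq2$, define $K_t'$ like $K_t$, but omit the pair $(a,b)=(t-1,t)$. Then $K_t=M_{t-1}\cup K_t'$ and $M_{t-1}\cap K_t'=K_{t-1}$. Using (H2), we obtain boundary maps
\[\partial_t\colon h_i(M_t,K_t)\to h_{i-1}(K_t,K_t')\cong h_{i-1}(M_{t-1},K_{t-1}).\]

\emph{Step 4: The cycles.} For $2\leq t\leq r$, consider the polytope
\[D_t:=I^{j-1}\times\{0\leq\tau_2\leq\dots\leq\tau_t\leq1\}\]
of dimension $j+t-2$. Define $\sigma_t\colon D_t\to E|_{M_t}$ by $\sigma_t(u,\tau):=(y,\omega)$, where
\[y=\big(p,\ \varphi(u,\tau_2),\ \dots,\ \varphi(u,\tau_t),\ \dots,\ \varphi(u,\tau_t)\big),\qquad \omega(z)=\varphi(u,z\tau_2).\]
On the facets where $u\in\partial I^{j-1}$ or $\tau_2=0$, we have $y_1=y_2$. On the facet $\tau_t=1$ we have $y_1=y_t$, and on the facet $\tau_a=\tau_{a+1}$ we have $y_a=y_{a+1}$. So $\sigma_t$ defines a class
\[[\sigma_t]\in h_{j+t-2}(M_t,K_t).\]

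For $t\geq3$, the restriction of $\sigma_t$ to the facet $\tau_{t-1}=\tau_t$ is $\sigma_{t-1}$, and all other facets lie over $K_t'$. Hence $\partial_t[\sigma_t]=\pm[\sigma_{t-1}]$. For $t=2$, we have $D_2=I^j$. Here $\sigma_2$ is the family of loops $\varphi(u,\cdot)$ on the facet $\tau_2=1$, and it is the constant loop at $p$ on all other facets. Hence $\partial_2[\sigma_2]=\pm\langle\varphi\rangle$, and altogether
\[\langle\varphi\rangle=\pm\,\partial_2\partial_3\cdots\partial_r[\sigma_r].\]
Since $\varphi$ takes values in $U$, the class $[\sigma_r]$ comes from $h_{j+r-2}(U^r,\Delta_U)$. It vanishes by \eqref{eq:range} and \eqref{eq:zero}.
\end{proof}

\subsection{Roots of line bundles and fundamental groups}

The case $j=1$ of Proposition~\ref{prop:key} gives information on every projective variety.

\begin{thm}\label{thm:pi1}
Let $f\colon X\to\P^s$ have local multiplicity at most $m$, and assume $s<n+\lfloor n/m\rfloor$. Let $X^\circ$ be an $n$-dimensional connected component of the smooth locus of $X$, and let $x\in X^\circ$. Then $f_*\colon\pi_2(X,x)\to\pi_2(\P^s)$ is surjective, and $\pi_1(X^\circ,x)\to\pi_1(X,x)$ is trivial.
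\end{thm}

\begin{proof}
The assumption says that $m(c+1)\leq n$, so Proposition~\ref{prop:key} applies with $j=1$. Every loop in $U$ is thus freely homotopic in $M$ to a constant loop. In other words, $\pi_1(U)\to\pi_1(M)$ is trivial. As $\pi_1(U)\to\pi_1(X^\circ)$ is surjective, the second claim follows.

The fibre $\C^*$ of $M$ over $x$ lies in $U$. Hence the second map in the exact sequence
\[\pi_2(X,x)\to\pi_1(\C^*)\to\pi_1(M)\]
is trivial, and the first is surjective. By naturality, the first map is $f_*$ followed by the isomorphism $\pi_2(\P^s)\cong\pi_1(\C^*)$ of the bundle $\C^{s+1}\setminus\{0\}\to\P^s$.
\end{proof}

\begin{cor}\label{cor:main}
For every line bundle $\Ell$ on $X$ and every $k\geq2$, we have $\gloc_m(X,\Ell^{\otimes k})\geq n+\lfloor n/m\rfloor$. If $X$ is normal, connected and not simply connected, then $\gloc_m(X)\geq n+\lfloor n/m\rfloor$.
\end{cor}

\begin{proof}
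Suppose that $f$ is as in Theorem~\ref{thm:pi1}. Then $f^*\O(1)$ has degree $1$ on some continuous map $S^2\to X$. The degree of $\Ell^{\otimes k}$ on this sphere is a multiple of $k$, so $f^*\O(1)\not\cong\Ell^{\otimes k}$. If $X$ is normal and connected, then the fundamental group of any non-empty Zariski open subset surjects onto $\pi_1(X)$, see \cite[\S0]{FL81}. So $\pi_1(X)$ is trivial.
\end{proof}

A root that exists only as a Weil divisor still gives a bound. We use the same correction term as \cite[Theorem~3.8]{Gor19}, which is the case $m=1$.

\begin{cor}\label{cor:weil}
Let $X$ be normal, and let $D$ be a Weil divisor such that $kD$ is Cartier for some $k\geq2$. For a prime power $q>1$ dividing $k$, put $B:=\bigcap_{q\nmid e}\operatorname{Bs}|eD|$ and $\delta:=1+\dim B$, where $\dim\emptyset=-1$. Then
\[\gloc_m(X,\O_X(kD))\geq n+\lfloor(n-\delta)/m\rfloor.\]
\end{cor}

\begin{proof}
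We may assume $\delta<n$. Let $\ell$ be the prime dividing $q$. At a point outside $B$, some $eD$ with $q\nmid e$ is Cartier, and hence so is $\gcd(e,k)D$. Since $\gcd(e,k)$ divides $k/\ell$, the divisor $(k/\ell)D$ is Cartier on $X\setminus B$. Thus $\O_X(kD)$ is an $\ell$-th power there.

Let $f\colon X\to\P^s$ be given by sections of $\O_X(kD)$ and have local multiplicity at most $m$. The reduced preimage of a general $\P^{s-\delta}$ has dimension $n-\delta$ and misses $B$. Corollary~\ref{cor:main}, applied to this preimage, gives $s-\delta\geq n-\delta+\lfloor(n-\delta)/m\rfloor$.
\end{proof}

\subsection{Higher homotopy groups}

\begin{thm}\label{thm:barth}
Let $X$ be a connected local complete intersection of pure dimension $n$, and let $f\colon X\to\P^{n+c}$ have local multiplicity at most $m$. Put $q:=n+1-m(c+1)$. Then $f$ induces isomorphisms on homotopy groups and on integral homology groups in degrees at most $q$, and surjections in degree $q+1$.
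\end{thm}

\begin{proof}
We may assume $q\geq1$. We apply Proposition~\ref{prop:key} with $U=M$ to show that $M$ is $q$-connected. The case $j=1$ gives $\pi_1(M)=1$.

Let $2\leq j\leq q$ and suppose that $M$ is $(j-1)$-connected. The evaluation map $\Lambda M\to M$ is a fibration with a section, and its fibre is the based loop space. Hence $\Lambda M$ is $(j-2)$-connected and $\pi_{j-1}(\Lambda M)\cong\pi_j(M)$. This group is abelian also for $j=2$. By the Hurewicz theorem, $[\varphi]\mapsto\langle\varphi\rangle$ is an isomorphism $\pi_j(M)\cong H_{j-1}(\Lambda M;\Z)$. Proposition~\ref{prop:key} now gives $\pi_j(M)=0$.

With $s=n+c$, the space $\C^{s+1}\setminus\{0\}$ is $2s$-connected, and $q+1\leq n+1\leq2s$. So the map $F$ is $(q+1)$-connected. It is the pullback of $f$ along a fibre bundle, so $f$ has the same homotopy fibre and is $(q+1)$-connected as well.
\end{proof}

\begin{cor}\label{cor:b2}
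If $X$ is as in Theorem~\ref{thm:barth} and $H_2(X;\Z)\not\cong\Z$, then $\gloc_m(X)\geq n+\lceil n/m\rceil-1$.
\end{cor}

\begin{proof}
We must have $q\leq1$, which means $c+1\geq n/m$.
\end{proof}

\begin{ex}
A product $\P^{n_1}\times\dots\times\P^{n_r}$ of dimension $n$ with $r\geq2$ and all $n_i\geq1$ has injection dimension at least $2n-1$. The bound in \cite[Corollary~3.5]{Gor19} is $2n-\min_i n_i$.
\end{ex}

\section{Constructions attaining the bounds}\label{sec:constructions}

We present three sources of extremal morphisms. Together with Corollary~\ref{cor:upper}, they prove Theorem~\ref{thm:introSharp}.

\subsection{Constructions from vector bundles on curves}

Let $\E$ be a globally generated vector bundle of rank $b$ on a smooth connected projective curve $B$, with $h^0(\E)=n+b$. The incidence variety
\[X_\E:=\{(t,[\sigma])\in B\times\P(H^0(\E))\mid\sigma(t)=0\}\]
is a $\P^{n-1}$-bundle over $B$. The fibre of the projection $X_\E\to\P^{n+b-1}$ over $[\sigma]$ is the zero set of $\sigma$. A non-zero section with $m+1$ zeros lies in a line subbundle of degree at least $m+1$. So the projection has multiplicity at most $m$ if $\E$ has no such subbundle.

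\begin{prop}\label{prop:scrolls}
For all $n,m\geq1$, some $\P^{n-1}$-bundle $X$ over an elliptic curve satisfies $\gamma_m(X)=\gloc_m(X)=n+\lfloor n/m\rfloor$. For $n\geq2$, we have
\[\gamma_m(\P^1\times\P^{n-1})=\gloc_m(\P^1\times\P^{n-1})=n+\lceil n/m\rceil-1.\]
\end{prop}

\begin{proof}
The lower bounds are Corollaries~\ref{cor:main} and~\ref{cor:b2}.

Let $B$ be an elliptic curve and $b:=\lfloor n/m\rfloor+1$. By \cite{Ati57}, there is an indecomposable, hence semistable, bundle $\E$ of rank $b$ and degree $n+b$. Its slope $1+n/b$ lies strictly between $1$ and $m+1$. Semistability gives $H^1(\E)=0$ and $H^1(\E(-t))=0$ for all $t\in B$, so $\E$ is globally generated with $h^0(\E)=n+b$. It also excludes line subbundles of degree at least $m+1$. Thus $X_\E$ has the required property.

Now let $B=\P^1$ and $b:=\lceil n/m\rceil$. Write $n=a_1+\dots+a_b$ with $1\leq a_i\leq m$, and take $\E:=\bigoplus_i\O(a_i)$. Its line subbundles have degree at most $m$. The kernel of $H^0(\E)\otimes\O\to\E$ is $\O(-1)^{\oplus n}$, so $X_\E\cong\P^1\times\P^{n-1}$.
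\end{proof}

Fix $(m,c)\neq(1,0)$. For $n=m(c+1)-1$, the first construction gives a morphism to $\P^{n+c}$ with $q=0$ and $\pi_1(X)=\Z^2$. For $n=m(c+1)$, the second gives one with $q=1$ and $\pi_2(X)=\Z^2$. In both cases, the surjection in degree $q+1$ in Theorem~\ref{thm:barth} is not injective.

\subsection{General projections}

For local multiplicities, the relevant subschemes are those supported at one point. The idea of counting only these is taken from the construction of $k$-regular maps in \cite{BJJM19}.

\begin{prop}
Let $X$ be smooth, let $\Ell$ be ample and let $m\leq7$. Then $\gloc_m(X,\Ell^{\otimes k})=n+\lfloor n/m\rfloor$ for all $k\gg0$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:main}, only the upper bound is needed. Let $T$ be the set of subschemes of length $m+1$ supported at a single point. By \cite[Theorem~1.2]{JK21}, for $m+1\leq8$ the subschemes of length $m+1$ supported at a given smooth point of an $n$-fold form a family of dimension $m(n-1)$. So for $c:=\lfloor n/m\rfloor$ and $s:=n+c$ we get
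\[\dim T-ms=n-m(c+1)<0.\]
By Lemma~\ref{lem:count}, general sections $f_0,\dots,f_s$ of $\Ell^{\otimes k}$ span a space of dimension at least $2$ on every $\xi\in T$.

Suppose that the resulting morphism has local multiplicity greater than $m$. Then there are sets of $m+1$ points, each contained in a fibre, which converge to one point of $X$. A subsequence converges in the Hilbert scheme to some $\xi\in T$. Spanning a space of dimension at most $1$ is a closed condition, so it holds on $\xi$. This is a contradiction.
\end{proof}

\subsection{Constructions by pinching}

Large fibres can sometimes be reduced by gluing points, without losing the root of $\O(1)$.

\begin{lemma}\label{lem:pinch}
Let $f_0\colon X_0\to\P^s$ be a finite morphism from an irreducible variety, with an isomorphism $f_0^*\O(1)\cong\Ell_0^{\otimes k}$. Let $W\subsetneq X_0$ be a closed subvariety and $\psi\colon W\to W'$ a finite surjection of projective varieties. Assume that the restrictions to $W$ of $f_0$, of $\Ell_0$ and of the isomorphism are pulled back from $W'$. Then there is an irreducible projective variety $X$ birational to $X_0$, with underlying set $(X_0\setminus W)\sqcup W'$, such that $f_0$ and $\Ell_0$ descend to $f$ and $\Ell$ on $X$, and $f^*\O(1)\cong\Ell^{\otimes k}$.
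\end{lemma}

\begin{proof}
Let $X$ be the relative spectrum over $\P^s$ of the coherent subalgebra of $f_{0*}\O_{X_0}$ consisting of the functions whose restriction to $W$ comes from $W'$. This is the pushout of $X_0\leftarrow W\to W'$, and it has the stated underlying set. Line bundles on it, and isomorphisms between them, are given by compatible data on $X_0$ and $W'$. See \cite[Théorèmes~2.2 and~5.4]{Fer03}.
\end{proof}

\begin{prop}
Let $m$ divide $n$ and let $k\geq2$. Every irreducible projective variety $X_0$ of dimension $n$ is birational to a projective variety $X$ carrying a line bundle $\Ell$ with $\gamma_m(X,\Ell^{\otimes k})=n+n/m$.
\end{prop}

\begin{proof}
Choose $\Ell_0$ such that $\Ell_0^{\otimes k}$ is $m$-very ample, and let $f_0\colon X_0\to\P^{n+n/m}$ be given by general sections of this power. By Corollary~\ref{cor:upper}, the union $W$ of the fibres with more than $m$ points is finite. Put $W':=f_0(W)$. Choose a generator of $\O(1)$ at each point of $W'$, and a $k$-th root of its pullback in $\Ell_0$ at each point of $W$. With these trivializations, Lemma~\ref{lem:pinch} applies and yields a morphism of multiplicity at most $m$. Corollary~\ref{cor:main} gives equality.
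\end{proof}

The dimension count from the introduction suggests that the bound for $\gamma_m(X,\Ell^{\otimes k})$ might hold with $\lceil n/m\rceil$ in place of $\lfloor n/m\rfloor$. Our last example shows that it does not.

\begin{ex}
We construct an irreducible threefold with $\gamma_2(X,\Ell^{\otimes2})=4$. For general $\lambda\in\C^*$, put $g:=x_0y_0+x_0y_1+x_1y_0+\lambda x_1y_1$ and
\[f_0\colon\P^3\to\P^4,\qquad[x_0:x_1:y_0:y_1]\mapsto[x_0^2:x_1^2:y_0^2:y_1^2:g].\]
Each fibre lies in an orbit of the group $\Gamma$ of sign changes of the coordinates. We locate the fibres with at least three points.

If two coordinates vanish, the orbit has at most two points. If exactly one vanishes, the four points of the orbit give values $g=\pm\alpha\pm\beta$ with $\alpha\beta\neq0$, and no value occurs three times. So all coordinates are non-zero.

Let $z_{00},z_{01},z_{10},z_{11}$ be the four summands of $g$. The point $[z]$ determines $([x],[y])\in\P^1\times\P^1$ and lies on the quadric $z_{00}z_{11}=\lambda z_{01}z_{10}$. Three points in a fibre give three distinct vectors $\epsilon,\epsilon',\epsilon''\in\{\pm1\}^4$ with $\epsilon\cdot z=\epsilon'\cdot z=\epsilon''\cdot z$. Three vertices of a cube are never collinear, so $[z]$ lies on one of finitely many lines that do not depend on $\lambda$. A line through a point with non-zero coordinates is contained in the quadric for at most one $\lambda$. For general $\lambda$, only finitely many $([x],[y])$ therefore occur.

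Let $W$ be the union of the corresponding lines $\{[\alpha x:\beta y]\}\subseteq\P^3$ and of their $\Gamma$-translates. Then $W$ is a union of fibres and contains all fibres with at least three points. Moreover, $x_0$ and $y_0$ have no common zero on $W$. Let $W'$ be the image of
\[\psi:=(f_0,[x_0:y_0])\colon W\to\P^4\times\P^1.\]
In coordinates $[u_0:\dots:u_4]$ and $[t_0:t_1]$, we have $[u_0:u_2]=[t_0^2:t_1^2]$ on $W'$. So the fibres of $W'\to\P^4$ have at most two points. The assignment $u_0\mapsto t_0^2$, $u_2\mapsto t_1^2$ defines an isomorphism $\O(1,0)\cong\O(0,1)^{\otimes2}$ on $W'$, which pulls back to the given isomorphism $f_0^*\O(1)\cong\O(1)^{\otimes2}$ on $W$. Lemma~\ref{lem:pinch} now produces $(X,\Ell)$ with $\gamma_2(X,\Ell^{\otimes2})\leq4$, and Corollary~\ref{cor:main} gives equality.
\end{ex}

\begin{thebibliography}{BJJM19}
\small
\bibitem[Ati57]{Ati57} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.
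\bibitem[Bar70]{Bar70} W. Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.
\bibitem[BJJM19]{BJJM19} J. Buczyński, T. Januszkiewicz, J. Jelisiejew and M. Michałek, \emph{Constructions of $k$-regular maps using finite local schemes}, J. Eur. Math. Soc. 21 (2019).
\bibitem[DJ16]{DJ16} E. Dufresne and J. Jeffries, \emph{Mapping toric varieties into low dimensional spaces}, arXiv:1602.07585.
\bibitem[Fer03]{Fer03} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.
\bibitem[FH79]{FH79} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.
\bibitem[FL81]{FL81} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.
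\bibitem[Gaf88]{Gaf88} T. Gaffney, \emph{Multiple points, chaining and Hilbert schemes}, Amer. J. Math. 110 (1988).
\bibitem[GL80]{GL80} T. Gaffney and R. Lazarsfeld, \emph{On the ramification of branched coverings of $\P^n$}, Invent. Math. 59 (1980), 53--58.
\bibitem[GM88]{GM88} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem[Gör19]{Gor19} P. Görlach, \emph{Injection dimensions of projective varieties}, arXiv:1905.11306.
\bibitem[Han86]{Han86} J.~P. Hansen, \emph{Higher order singularities of morphisms to projective space}, Proc. Amer. Math. Soc. 97 (1986).
\bibitem[JK21]{JK21} J. Jelisiejew and H. Keneshlou, \emph{On construction of $k$-regular maps to Grassmannians via algebras of socle dimension two}, arXiv:2112.14106.
\bibitem[Lar73]{Lar73} M.~E. Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. 19 (1973), 251--260.
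\bibitem[Laz80]{Laz80} R. Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. 249 (1980), 153--162.
\bibitem[Laz84]{Laz84} R. Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, Lecture Notes in Math. 1092, Springer, 1984, 29--61.
\bibitem[Łoj64]{Loj64} S. Łojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 449--474.
\end{thebibliography}

\end{document}
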